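\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\calclayout

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\cB}{{\mathcal B}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\mP}{{\mathbb P}}
\newcommand{\oG}{\bar{G}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\eps}{\varepsilon}
\newcommand{\diag}{{\rm diag}}
\newcommand{\Hilb}{{\rm Hilb}}
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\End}{{\rm End}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Spec}{{\rm Spec}}

\title{The Hilbert scheme of the diagonal of a flag variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a flag variety in arbitrary characteristic, and $G$ its
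connected automorphism group. Brion identified the irreducible
component of $\Hilb(X\times X)$ through the diagonal with the
wonderful completion $\oG$. We study the whole connected component
$H_X$, with its scheme structure. We show that $H_X=\oG$ if and only if
every factor of $X$ of Picard number one is a projective space;
otherwise $H_X$ is reducible. For every $X$, we determine the subfunctor
of $H_X$ that $\oG$ represents. If $G$ is simply laced, we describe
$H_X$ completely, as a fiber product of copies of $\oG$.
\end{abstract}

\maketitle

\section*{Introduction}

The wonderful completion $\oG$ of an adjoint semisimple group $G$,
due to De Concini and Procesi \cite{DP} and to Strickland \cite{St},
is also a space of correspondences. Indeed, let $X=G/P$ be a flag variety
on which $G$ acts faithfully. Brion \cite[Theorem 3]{B1} proved that the
closure in $\Hilb(X\times X)$ of the set of graphs of elements of $G$,
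with its reduced structure, is isomorphic to $\oG$. If $G=\Aut^0(X)$,
this closure is an irreducible component. The case of projective space
goes back to Thaddeus \cite{T}.

\medskip

This leaves open whether other components of the Hilbert scheme meet
$\oG$, and whether there are nilpotents along $\oG$. In particular, it
does not say which functor $\oG$ represents. For $X=\mP^n$, Cartwright
and Sturmfels \cite[\S 3]{CS} showed that the multigraded Hilbert scheme
of the diagonal is smooth and equal to $\oG$. We know of no such result
for other flag varieties.

\medskip

In this article, we study the connected component $H_X$ of
$\Hilb(X\times X)$ through the diagonal, as a scheme. It parametrizes all
subschemes having the Hilbert polynomial and the cycle class of the
diagonal. For $G=\Aut^0(X)$, we prove that \emph{$H_X=\oG$ if and only if
every factor of $X$ of Picard number one is a projective space}, and that
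$H_X$ is reducible otherwise (Theorem \ref{main}). Thus, $\oG$ represents
the functor of all flat families in $G/B\times G/B$ with the multigraded
Hilbert polynomial of the diagonal. This extends to any noetherian base
(Corollary \ref{base}), and gives a modular construction of
wonderful completions of group schemes. Such completions were obtained
by Chanfi \cite{C} over fields, from Brion's theorem, and by Li \cite{L}
over any base, by another method. A different modular interpretation of
$\oG$, by bundles on chains of lines, is due to Martens and Thaddeus
\cite{MT}.

\medskip

The additional components are governed by a finite set $\Gamma$, built
from the Bruhat order and lying over the set of simple roots. Every
element of $\Gamma$ defines a morphism from $H_X$ to a projective space.
For every $X$, these morphisms embed $H_X$, and \emph{$\oG$ is the closed
subscheme where morphisms lying over the same simple root agree}
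(Theorem \ref{embed}). If $G$ is simply laced, we determine the image:
\emph{$H_X$ is a fiber product of copies of $\oG$}, one for each lift of
the Dynkin diagram to $\Gamma$ (Theorem \ref{equations}). For a
Grassmannian, a point of $H_X$ is a rectangular array that restricts to a
complete collineation along every ribbon. This description fails for the
three-dimensional quadric. We do not obtain equations for $H_X$ when $X$
has a factor of Picard number one whose automorphism group is not simply
laced.

\medskip

We build on Brion's theorem, and on his idea of intersecting a degenerate
diagonal with products of opposite Schubert varieties. The reduction to a
single Borel-fixed point is taken from \cite{B2} and \cite{CS}. Our
morphisms are variants of Chow forms, constructed with the determinant of
Knudsen and Mumford \cite{KM}. The equations that they satisfy are
three-term Pl\"ucker relations, like those among the generalized minors
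of \cite{FZ}.

\medskip

Section 1 gathers notation and preliminary results. The embedding of
$H_X$ is constructed in Section 2. In Section 3 we decide when $H_X$
equals $\oG$, and Section 4 treats simply laced groups. We refer to
\cite{Sp} for algebraic groups, to \cite{BK} for Schubert varieties and to
\cite{Ko} for Hilbert schemes. Results of \cite{B1} are numbered as in the
arXiv version.

\section{Deformations of the degenerate diagonal}

We work over an algebraically closed field $k$. Let $G$ be an adjoint
semisimple group, and $P$ a reduced parabolic subgroup such that $G$ acts
faithfully on $X=G/P$. Choose a maximal torus and a Borel subgroup
$T\subset B\subseteq P$. Let $B^-$ be the opposite Borel subgroup, and
$U$, $U^-$ the unipotent radicals. We write $W$ for the Weyl group and
$\Phi\supset\Phi^+\supseteq\Delta$ for the roots, positive roots and simple
roots; we identify $\Delta$ with the Dynkin diagram. The root subgroup
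$U_\beta=\{u_\beta(z)\}$ has tangent vector $E_\beta\in\fg$. A subset $J$ of
$\Delta$ defines parabolic subgroups $P_J\supseteq B$ and
$P_J^-\supseteq B^-$, with Levi subgroup $L_J$ and Weyl group $W_J$. We put
$P_\alpha=P_{\{\alpha\}}$ and $P=P_I$. By faithfulness, $I$ contains no
connected component of $\Delta$.

The $T$-fixed points $e_w$ of $X$ are indexed by $W/W_I$, which we identify
with the set $W^I$ of minimal coset representatives. We write
$w\lessdot v$ if $v$ covers $w$ in the Bruhat order of $W^I$. Let
$C_w=Be_w$ and $C_w^-=B^-e_w$, with closures $X_w$ and $X_w^-$. Fix a
dominant weight $\lambda$ with stabilizer $W_I$, and put
$$
(w,\beta)=\langle w\lambda,\beta^\vee\rangle\qquad(\beta\in\Phi).
$$
We shall use the following standard facts without further mention.
\begin{itemize}
\item The weights of $T_{e_w}X$ are the roots $\beta$ with $(w,\beta)<0$.
For the other roots, $U_\beta$ fixes $e_w$. If $\beta$ is positive, then
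$s_\beta w>w$ if and only if $(w,\beta)>0$.
\item Schubert varieties are normal. We have $X_v\cap X_w^-\neq\emptyset$
if and only if $w\leq v$. If $w\lessdot v$, this intersection is a curve
$R_{wv}\cong\mP^1$ through $e_w$ and $e_v$, contained in $C_w\cup C_v$ and
in $C_w^-\cup C_v^-$.
\item Let $\alpha\in\Delta$. Then $P_\alpha X_w$ equals $X_{s_\alpha w}$ if
$(w,\alpha)>0$, and $X_w$ otherwise. Likewise, $P_\alpha^-X_w^-$ equals
$X^-_{s_\alpha w}$ if $(w,\alpha)<0$, and $X_w^-$ otherwise.
\end{itemize}

By \cite[Theorem 3]{B1} and its proof, the reduced $G\times G$-orbit closure
of $\diag(X)$ in $\Hilb(X\times X)$ is the wonderful completion; we denote
it by $\oG$. Its $B^-\times B$-fixed point is the reduced Cohen-Macaulay
subscheme
$$
Z_0=\bigcup_{w\in W^I}X_w^-\times X_w.
$$
The sets $\Omega_w=C_w^-\times C_w$ are open in $Z_0$, and their union is
dense. The words ``by symmetry'' will refer to exchanging the two factors
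of $X\times X$, and also $B$ with $B^-$. This preserves $Z_0$ and reverses
the Bruhat order on the fixed points.

Let $H=H_X$ be the connected component of $\Hilb(X\times X)$ containing
$\oG$. An \emph{Artinian point} of a scheme is a point with values in a
finite-dimensional local $k$-algebra $A$. A \emph{deformation} is an
Artinian point of $H$ centered at $Z_0$.

\begin{lemma}\label{borel}
Let $S$ be a projective $G\times G$-scheme with a unique
$B^-\times B$-fixed point $o$. Then every non-empty invariant closed subset
contains $o$; in particular, $S$ is connected. Any closed subscheme that
contains all Artinian points centered at $o$ equals $S$.
\end{lemma}

\begin{proof}
The first assertion is Borel's fixed point theorem. It implies that $o$ lies
in the closure of every associated point of $S$. So an ideal sheaf that
vanishes near $o$ is zero.
\end{proof}

\begin{lemma}\label{unique}
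The points of $H$ are the subschemes with the Hilbert polynomial and the
cycle class of $\diag(X)$. The only $B^-\times B$-fixed point of $H$ is $Z_0$.
\end{lemma}

\begin{proof}
Algebraic and rational equivalence agree on $X\times X$. So these subschemes
form a projective, open and closed part $H'$ of the Hilbert scheme. The cycle
of a fixed point $Z$ of $H'$ is a sum of varieties $X_u^-\times X_v$, and the
classes of these varieties are linearly independent. Hence $Z$ and $Z_0$ have
the same cycle. As $Z_0$ is reduced, it is contained in $Z$, and the Hilbert
polynomials force $Z=Z_0$. Now $H'$ is connected by Lemma \ref{borel}.
\end{proof}

\begin{lemma}\label{slices}
Let $Z$ be a deformation over $A$.

\noindent
(i) The scheme $Z\cap(X_w\times X_w^-)$ is an $A$-point $(x_w,y_w)$ of
$C_w\times C_w^-$, centered at $(e_w,e_w)$.

\noindent
(ii) If $w\lessdot v$, then $Z_{wv}=Z\cap(X_v\times X_w^-)$ is flat over $A$.
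Its special fiber is the reduced curve
$(R_{wv}\times e_w)\cup(e_v\times R_{wv})$.

\noindent
(iii) Every regular function on $Z_{wv}$ lies in $A$. If a line bundle on
$Z_{wv}$ is trivial on $e_v\times R_{wv}$, then a section that vanishes near
$(e_w,e_w)$ is zero.
\end{lemma}

\begin{proof}
The set $Z_0\cap(X_v\times X_w^-)$ is the union of the
$(X_v\cap X_u^-)\times(X_u\cap X_w^-)$, where $w\leq u\leq v$. If $v=w$ or
$w\lessdot v$, it has the expected dimension and lies in the smooth locus of
$X_v\times X_w^-$. Since $Z_0$ is Cohen-Macaulay, local equations of
$X_v\times X_w^-$ form a regular sequence on it. So the intersection with $Z$
is flat, with Cohen-Macaulay special fiber. This fiber is reduced, because the
intersection is transversal at $(e_w,e_w)$ and $(e_v,e_v)$. Assertion (iii)
is clear for $A=k$. It follows in general from flatness, on filtering by the
powers of the maximal ideal.
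\end{proof}

\section{Incidence divisors}

A \emph{step of type} $\alpha\in\Delta$ is a pair $\eps=(w,v)$ in $W^I$ such
that $(w,\alpha)>0$ and $v=s_\alpha w$. Steps of every type exist, by
faithfulness. Two steps $(w,v)$, $(w',v')$ of the same type are
\emph{parallel} if $w\lessdot w'$, or, equivalently, $v\lessdot v'$. Let
$\Gamma$ be the set of classes for the equivalence relation that this
generates, and let $\alpha(c)$ be the type of $c\in\Gamma$.

Put $\cB=G/B\times G/B^-$; we write its points as $(g,h)$. Let $\cB^1$ be the
union of its $B^-\times B$-orbits of codimension at most $1$, namely, those of
the points $(1,1)$, $(s_\beta,1)$ and $(1,s_\beta)$ with $\beta\in\Delta$. Set
$$
D_\alpha=\overline{B^-s_\alpha B}/B,\qquad
D_\alpha^-=\overline{Bs_\alpha B^-}/B^-,\qquad
o_\alpha=D_\alpha\times G/B^-+G/B\times D_\alpha^-,
$$
and let $\mP_\alpha$ be the complete linear system of $o_\alpha$ on $\cB$.
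The only $B^-\times B$-fixed point of $\mP_\alpha$ is $o_\alpha$.

\begin{proposition}\label{divisors}
For every step $\eps=(w,v)$ of type $\alpha$, there is a
$G\times G$-equivariant morphism $\varphi_\eps:H\to\mP_\alpha$ with the
following properties.

\noindent
(i) Let $Z$ be a deformation. Over $\cB^1$, the scheme of triples $(g,h,p)$
with $p\in Z\cap(gX_w\times hX_v^-)$ projects isomorphically onto the divisor
$\varphi_\eps(Z)$. This divisor depends only on the restriction of $Z$ to
$\Omega_w\cup\Omega_v$.

\noindent
(ii) The restriction of $\varphi_\eps$ to $\oG$ depends only on $\alpha$.
Denoting it by $\varphi_\alpha$, we have
$$
\varphi_\alpha((a,b)\cdot\diag(X))=\{(g,h)~\vert~h^{-1}ba^{-1}gB\in D_\alpha\}.
$$
\end{proposition}

\begin{proof}
Consider the subvariety of $\cB\times X\times X$ with fiber
$gX_w\times hX_v^-$ over $(g,h)$. By homogeneity, it is a Zariski locally
trivial fibration over $X\times X$. So its pull-back $\cE$ to the universal
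subscheme is flat over $H$, with reduced fiber over $Z_0$. The projection
$q:\cE\to H\times\cB$ is proper, and its fibers are the
$Z\cap(gX_w\times hX_v^-)$.

Take $Z=Z_0$. The fiber at $(1,1)$ is empty. The fiber at $(s_\beta,1)$ is
contained in $Z_0\cap(P_\beta X_w\times X_v^-)$. It is therefore empty unless
$P_\beta X_w=X_v$, that is, $\beta=\alpha$. In that case it is the reduced point
$(e_v,e_v)$, by Lemma \ref{slices}. By symmetry, the fiber at $(1,s_\beta)$ is
empty for $\beta\neq\alpha$, and is the reduced point $(e_w,e_w)$ for
$\beta=\alpha$. Thus, over $\{Z_0\}\times\cB^1$, the map $q$ is an isomorphism
onto $o_\alpha\cap\cB^1$.

Let $\cV$ be the largest open subset of $H\times\cB$ over which $q$ is an
isomorphism onto an effective Cartier divisor $D$ that is flat over $H$. It is
invariant, and it contains $\{Z_0\}\times\cB^1$ since $q$ is proper and $\cE$ is
flat. By Lemma \ref{borel} and semicontinuity, the complement of $\cV$ has
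codimension at least $2$ in every fiber over $H$.

The complex $Rq_*\cO_{\cE}$ is perfect, because $\cE$ is flat over $H$ and $\cB$ is
smooth. Its determinant \cite{KM} is a line bundle on $H\times\cB$ that extends
$\cO_{\cV}(D)$. The canonical section extends too, since $H\times\cB$ has depth at
least $2$ outside $\cV$. It is non-zero on every fiber. So $D$ extends uniquely to a
relative effective Cartier divisor on $H\times\cB$, with fiber $o_\alpha$ at
$Z_0$. As $H$ is connected and $H^1(\cB,\cO_{\cB})=0$, this defines $\varphi_\eps$.
Equivariance and (i) follow from the construction.

The $\diag(G)$-invariant prime divisors of $\cB$ are the
$\{h^{-1}gB\in D_\beta\}$. They are linearly equivalent to the $o_\beta$, whose
classes are independent. This determines $\varphi_\eps(\diag(X))$ and proves (ii).
\end{proof}

The lines $\ell_\alpha=P_\alpha/B\times\{1\}$ and
$\ell_\alpha^-=\{1\}\times P_\alpha^-/B^-$ lie in $\cB^1$, and each meets $o_\alpha$
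transversally at one point. For a deformation $Z$ over $A$, define $a,b\in A$ by
$x_v\in u_\alpha(a)s_\alpha C_w$ and $y_w\in u_{-\alpha}(b)s_\alpha C_v^-$.
Proposition \ref{divisors} (i) gives
\begin{equation}\label{lines}
\varphi_\eps(Z)\cap\ell_\alpha=(u_\alpha(a)s_\alpha,1),\qquad
\varphi_\eps(Z)\cap\ell_\alpha^-=(1,u_{-\alpha}(b)s_\alpha).
\end{equation}

\begin{lemma}\label{parallel}
The morphism $\varphi_\eps$ depends only on the class of $\eps$ in $\Gamma$.
\end{lemma}

\begin{proof}
Let $\eps=(w,v)$ and $\eps'=(w',v')$ be of type $\alpha$, with $w\lessdot w'$.
By Lemma \ref{borel}, it suffices to compare $\varphi_\eps(Z)$ and
$\varphi_{\eps'}(Z)$ for a deformation $Z$.

The map $P_\alpha\times^BX_{w'}\to X_{v'}$ is proper and birational. It is
bijective over the open subset $C_v\cup C_{v'}$, because
$X_{w'}\cap P_\alpha e_w=C_w$. By normality, it is an isomorphism there.
Projecting to $P_\alpha/B$, we obtain a morphism from $C_v\cup C_{v'}$ to the affine
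line $U_\alpha s_\alpha B/B$. Its pull-back to $Z_{vv'}$ is constant by Lemma
\ref{slices}, so it takes the same value at $x_v$ and $x_{v'}$. By (\ref{lines}),
the two divisors have the same intersection with $\ell_\alpha$. By symmetry, this
also holds for $\ell_\alpha^-$.

We may apply this to all translates of $Z$ by Artinian points of $U^-\times U$.
Since the two lines are transversal to the $U^-\times U$-orbits, every Artinian point
of $\cB^1$ centered on $o_\alpha$ lies on a translate of one of them. So the two
divisors agree on $\cB^1$, and hence everywhere.
\end{proof}

We thus have morphisms $\varphi_c$ for $c\in\Gamma$, and their product
$$
\varphi:H\to\Pi=\prod_{c\in\Gamma}\mP_{\alpha(c)}.
$$
Let $o$ be the $B^-\times B$-fixed point of $\Pi$.

\begin{theorem}\label{embed}
(i) The morphism $\varphi$ is a closed immersion.

\noindent
(ii) As a scheme, $\oG$ is the locus in $H$ where $\varphi_c=\varphi_{c'}$ for all
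$c$, $c'$ of the same type.
\end{theorem}

We first consider simultaneous first order deformations of all Schubert varieties.
Let $N_w=\Hom(\cI_{X_w},\cO_{X_w})$. Let $N$ be the $B$-module of those
$n=(n_w)\in\bigoplus_w N_w$ such that $n_w$ and $n_v$ induce the same map
$\cI_{X_v}\to\cO_{X_w}$ whenever $w\lessdot v$. Vector fields give a map $\fg\to N$.
Its image $\bar\fg$ has dimension at most $|\Phi^+|$, and the image of
$E_{-\alpha}$ is $U$-fixed for $\alpha\in\Delta$. For a step $\eps=(w,v)$ of type
$\alpha$, let $\eta_\eps(n)$ be the coefficient of $E_{-\alpha}$ in the normal vector
$n_w(e_w)\in T_{e_w}X/T_{e_w}C_w$. Finally, let $N'$ be the largest $B$-submodule of
$N$ on which $\eta_\eps$ depends only on the type of $\eps$. It contains $\bar\fg$.

\begin{lemma}\label{rigid}
(i) Let $\alpha\in\Delta$ and $n\in N'$. If $n_w=0$ whenever $(w,\alpha)\leq0$, then
$n\in kE_{-\alpha}$.

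\noindent
(ii) We have $N'=\bar\fg$.

\noindent
(iii) A $B$-submodule of $N$ on which all $\eta_\eps$ vanish is zero.
\end{lemma}

\begin{proof}
(i) Let $\eps=(w,v)$ be a step of type $\alpha$. As $n_v=0$, the restriction of $n_w$
to $C_w$ is a section of the normal line bundle of $C_w$ in $X_v$. This bundle is
trivialized by $E_{-\alpha}$. So $n_w=f_wE_{-\alpha}$ on $C_w$, where
$$
f_w(ue_w)=\eta_\eps(u^{-1}n)\qquad(u\in U).
$$
The right side does not depend on $\eps$. Hence it suffices to show that one $f_w$ is
constant.

If $\alpha\notin I$, take $w=1$. Otherwise, let $\delta_1,\ldots,\delta_j,\alpha$ be a
shortest path in the Dynkin diagram from $\Delta\setminus I$ to $\alpha$. Put
$\delta=\delta_j$, $w=s_{\delta_j}\cdots s_{\delta_1}$ and $w'=s_\delta w$. Then
$(w,\alpha)>0$, $(w',\alpha)=0$ and $(w',\delta)>0$. Moreover, $X_w\setminus C_w=X_{w'}$,
since deleting any other letter of $w$ gives an element outside $W^I$. As $n_{w'}=0$,
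the section $n_w$ vanishes along $C_{w'}$. On the other hand, $X_w$ is
$U_{-\delta}$-invariant, and
$$
{\rm Ad}(u_{-\delta}(z))E_{-\alpha}=E_{-\alpha}+czE_{-\alpha-\delta}+\cdots
$$
with $c\neq0$ in every characteristic, because $\alpha-\delta$ is not a root. The image
of $E_{-\alpha-\delta}$ in $T_{e_{w'}}X/T_{e_{w'}}X_w$ is non-zero. So the normal vector
field $E_{-\alpha}$ on $X_w$ vanishes to order at most $1$ along $C_{w'}$. It follows that
$f_w$ has no pole on the normal projective variety $X_w$, and is constant.

(ii) Let $n\in N'$ be a weight vector that is $U$-fixed modulo $\bar\fg$. The weights of
$N_w$ are non-zero sums of negative roots, so the weight of $n$ is negative on some simple
coroot $\alpha^\vee$. Now $P_\alpha$ acts on $\bigoplus_{(w,\alpha)\leq0}N_w$, and on its
quotient by the image of $\fg$. The weight of a $B$-eigenvector in a $P_\alpha$-module is
non-negative on $\alpha^\vee$. So $n$ maps to zero in this quotient, and $n\in\bar\fg$
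by (i). Thus, $N'/\bar\fg$ has no $B$-eigenvector.

(iii) Such a submodule lies in $N'$. By the argument just given, a $B$-eigenvector in it
satisfies the hypothesis of (i) for some $\alpha$. But $\eta_\eps(E_{-\alpha})=1$ for
$\eps$ of type $\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{embed}]
The tangent space of $H$ at $Z_0$ is $M=\Hom(\cI_{Z_0},\cO_{Z_0})$. The restriction of
$m\in M$ to $\Omega_w=C_w^-\times C_w$ is a normal vector field, with one component for
each factor. Let $n_w(m)$ be its second component on $e_w\times C_w$, and $n_w^-(m)$ its
first component on $C_w^-\times e_w$.

We claim that $n(m)=(n_w(m))$ lies in $N$. Let $w\lessdot v$, let $y\in C_w$, and let $f$
be a local section of $\cI_{X_v}$ at $y$. The only components of $Z_0$ that meet
$R_{wv}\times y$ are those indexed by $w$ and $v$. So $1\otimes f$ lies in $\cI_{Z_0}$ near
this curve, and $m(1\otimes f)$ is a regular function there. Restricting it to
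$e_v\times X_v$, we see that $n_v(m)$ is regular at $y$; hence $n_v(m)\in N_v$ by normality.
As the function is constant on the complete curve $R_{wv}\times y$, we have
$n_v(m)(f)(y)=n_w(m)(f)(y)$. This proves the claim.

The map $n:M\to N$ is equivariant for $1\times B$. By symmetry, we have a map $n^-$,
equivariant for $B^-\times1$. Since $U^-\times U$ is transitive on every $\Omega_w$,
\begin{equation}\label{detect}
\text{a $U^-\times U$-submodule of $M$ that is killed by $n$ and $n^-$ is zero.}
\end{equation}
Moreover, $\eta_\eps(n(m))$ is the derivative along $m$ of the coordinate $b$ in
(\ref{lines}). So it is given by a linear form in $d\varphi_\eps(m)$ that depends only on
the type of $\eps$.

(i) By Lemma \ref{rigid} (iii) and symmetry, $n$ and $n^-$ kill the kernel of $d\varphi$
at $Z_0$. This kernel is zero by (\ref{detect}). By Lemma \ref{borel}, $\varphi$ is
unramified, hence finite. Its fiber at $o$ consists of $B^-\times B$-fixed points, so it is
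the reduced point $Z_0$. Therefore the cokernel of $\cO_\Pi\to\varphi_*\cO_H$ vanishes at
$o$, and then everywhere by Lemma \ref{borel}.

(ii) Let $H'$ be the locus in question, and $M'$ its tangent space at $Z_0$. By Proposition
\ref{divisors}, $H'$ contains $\oG$. We have $n(M')\subseteq N'=\bar\fg$. So $n(M')$, and
likewise $n^-(M')$, has dimension at most $|\Phi^+|$.

For each $\alpha\in\Delta$, fix a step $\eps=(w,v)$ of type $\alpha$. Choose a function $f$
near $e_v$ that vanishes on $X_v^-$ and has for differential the coefficient of $E_\alpha$.
Choose a function $f'$ near $e_w$ that vanishes on $X_w$ and has for differential the
coefficient of $E_{-\alpha}$. Then $f\otimes f'$ lies in $\cI_{Z_0}$ near $(e_v,e_w)$, and we
put
$$
\tau_\alpha(m)=m(f\otimes f')(e_v,e_w).
$$
We claim that there is a constant $c\neq0$ such that, for all $m\in M'$,
\begin{equation}\label{tau}
n((u_{-\alpha}(z),1)\cdot m)=n(m)+cz\,\tau_\alpha(m)E_{-\alpha}.
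\end{equation}
Indeed, if $(u,\alpha)\leq0$, then $U_{-\alpha}$ fixes $e_u$, so that $U_{-\alpha}\times1$
does not change $n_u(m)$. By Lemma \ref{rigid} (i), the left side of (\ref{tau}) equals
$n(m)+r(z)E_{-\alpha}$ for a polynomial $r$ with $r(0)=0$. The value of $m(f\otimes f')$ at
the point $(u_{-\alpha}(-z)e_w,e_w)$ is
$$
f(u_{-\alpha}(-z)e_w)\cdot(\eta_\eps(n(m))+r(z)).
$$
At $z=\infty$, this point becomes $(e_v,e_w)$, and the first factor has a simple zero. So $r$
has degree at most $1$, and (\ref{tau}) follows.

Since $n$ is $U$-equivariant and $E_{-\alpha}$ is $U$-fixed in $N$, formula (\ref{tau}) shows
that $\tau_\alpha$ is $1\times U$-invariant on $M'$. By symmetry, an analogous formula holds
for $n^-$, with the same $\tau_\alpha$, and $\tau_\alpha$ is $U^-\times1$-invariant. Hence
the common kernel of $n$, $n^-$ and the $\tau_\alpha$ in $M'$ is invariant under the simple
root subgroups, which generate $U^-\times U$. It is zero by (\ref{detect}). Thus,
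$$
\dim M'\leq2|\Phi^+|+|\Delta|=\dim\oG.
$$
So $H'$ coincides with $\oG$ near $Z_0$, and $H'=\oG$ by Lemma \ref{borel}.
\end{proof}

\section{Wonderful completions as full Hilbert schemes}

By Demazure \cite{De}, $\Aut^0(X)$ is an adjoint semisimple group, so we may take it for
$G$. Then $\oG$ is an irreducible component of $H$, by \cite[Lemma 2]{B1}. The \emph{factors}
of $X$ are the flag varieties of the simple factors of $G$ whose product is $X$.

\begin{theorem}\label{main}
For $G=\Aut^0(X)$, the following conditions are equivalent.

\noindent
(i) $H_X=\oG$ as schemes.

\noindent
(ii) $H_X$ is smooth.

\noindent
(iii) $H_X$ is irreducible.

\noindent
(iv) Every factor of $X$ of Picard number one is a projective space.
\end{theorem}

\begin{proof}
Clearly, (i) implies (ii), and (ii) implies (iii). To prove that (iv) implies (i), it suffices
by Theorem \ref{embed} to show that all steps of a given type are equivalent. This property
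passes to products. It holds for projective space, which has one step of each type. The other
factors are covered by the next lemma.

\begin{lemma}\label{connected}
If $G$ is simple and $|\Delta\setminus I|\geq2$, then all steps of a given type $\alpha$ are
equivalent.
\end{lemma}

\begin{proof}
Let $S$ be the set of $x\in W$ such that the root $x^{-1}\alpha$ is positive, with support not
contained in $I$. This means that $(x,\alpha)>0$. So each $x\in S$ defines a step of type
$\alpha$, with class $c(x)$, and all steps of type $\alpha$ arise in this way.

Let $x\in S$, and let $\delta\in\Delta\setminus I$ be in the support of $x^{-1}\alpha$. The
coset $xW_{\Delta\setminus\{\delta\}}$ is contained in $S$. Its image in $W^I$ is a Bruhat
interval, so it is connected by covering relations. Therefore $c(xs_\beta)=c(x)$ for all
simple roots $\beta\neq\delta$.

If the support of $x^{-1}\alpha$ is not $\Delta$, this applies to a simple root $\beta$
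outside the support and adjacent to it. If the support is $\Delta$, it applies to every
$\beta$, since there are two choices for $\delta$. So we can increase the height of
$x^{-1}\alpha$ without changing $c(x)$, until $x^{-1}\alpha$ is the dominant root $\theta$
conjugate to $\alpha$. The elements $x$ with $x^{-1}\alpha=\theta$ form a coset of the
stabilizer of $\theta$. This stabilizer is generated by simple reflections, and $\theta$ has
support $\Delta$. So $c$ is constant on that coset.
\end{proof}

It remains to show that (iii) implies (iv). Assume first that $G$ is simple, that
$\Delta\setminus I=\{\alpha\}$, and that $X$ is not a projective space. Then $\alpha$ is not an
end of a diagram of type $A$. So it lies in a connected subdiagram that is either of type
$G_2$, or of type $B_r$, $C_r$ ($r\geq2$) or $D_r$ ($r\geq3$) with
$\alpha=\mathbf e_1-\mathbf e_2$ in the standard coordinates. In each case, there is a root
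$\beta$ orthogonal to $\alpha$ whose support contains $\alpha$; in the classical cases, take
$\mathbf e_1+\mathbf e_2$. Then $s_\beta\notin W_I$ and $(s_\beta,\alpha)>0$. So, besides
$\eps=(1,s_\alpha)$, there is a second step $\eps'$ of type $\alpha$.

Let $L=X_{s_\alpha}$ and $D=X^-_{s_\alpha}$ be the Schubert line and the opposite Schubert
divisor. The union $Z'$ of the $X_w^-\times X_w$ with $w\neq1$ satisfies
$$
D\times L\subseteq Z'\subseteq D\times X.
$$
For $p\in L$, put $Z_p=(X\times p)\cup Z'$. The two parts of this union meet
scheme-theoretically in $D\times p$. Hence the $Z_p$ form a flat family over $L$, with
$Z_{e_1}=Z_0$. The derivative $m$ of $L\to H$ at $e_1$ satisfies $n_1(m)\neq0$ and $n_w(m)=0$
for $w\neq1$. Thus, $\eta_\eps(n(m))\neq0=\eta_{\eps'}(n(m))$, and $m$ is not tangent to $\oG$.
So the image of $L$ is not contained in $\oG$, and $H$ is reducible.

If $X$ has such a factor, the same argument applies to the product of $Z_p$ with the
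degenerate diagonals of the other factors.
\end{proof}

Since $\Aut^0(G/B)=G$ by \cite{De}, the theorem applies to the full flag variety of every
adjoint group. In that case, it extends to group schemes.

\begin{corollary}\label{base}
Let $\mathbf G$ be an adjoint semisimple group scheme over a noetherian scheme $S$, and
$\mathbf X$ its scheme of Borel subgroups. Consider the functor of flat families of closed
subschemes of $\mathbf X\times_S\mathbf X$ whose geometric fibers $Z$ satisfy
$\chi(Z,\mathcal L)=\chi(\diag,\mathcal L)$ for all line bundles $\mathcal L$ on the ambient
fiber. It is represented by a smooth projective $S$-scheme, whose geometric fibers are the
wonderful completions of those of $\mathbf G$.
\end{corollary}

\begin{proof}
The condition is open and closed and fixes the anticanonical Hilbert polynomial. So the functor
is represented by a projective scheme $\mathbf H$. The rational Chow ring of a full flag variety
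is generated by divisors, so the condition also fixes the cycle class. By Lemma \ref{unique} and
Theorem \ref{main}, the geometric fibers of $\mathbf H$ are as stated.

To prove flatness, we may assume by \'etale descent and base change that $\mathbf G$ is split and
$S=\Spec\,\mathbb Z$. Let $\mathbf H'$ be the schematic closure of the generic fiber, with ideal
$\cI$. Taking graphs gives a morphism $\mathbf G\to\mathbf H$, which factors through
$\mathbf H'$ because $\mathbf G$ is flat. Its image is dense in every fiber, and the fibers of
$\mathbf H$ are reduced. So $\mathbf H'$ and $\mathbf H$ have the same fibers. As $\mathbf H'$ is
flat, $\cI=p\cI$ for every prime $p$. Since $\cI$ is coherent and torsion, it is zero.
\end{proof}

\section{The Hilbert scheme in the simply laced case}

In this section, $G$ is simply laced. By Theorem \ref{embed}, the morphisms $\varphi_\alpha$
embed $\oG$ into $\prod_{\alpha\in\Delta}\mP_\alpha$; we identify $\oG$ with its image.

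For $w\in W^I$, put $K(w)=\{\alpha\in\Delta~\vert~(w,\alpha)\neq0\}$. If $\alpha\in K(w)$, then
$w$ is an end of a unique step of type $\alpha$; let $c_\alpha(w)$ be its class. We make
$\Gamma$ into a graph by joining $c_\alpha(w)$ to $c_\beta(w)$ whenever $\alpha,\beta\in K(w)$
are adjacent in the Dynkin diagram. A \emph{section} is a map $\sigma:\Delta\to\Gamma$ that
preserves adjacency and such that $\sigma(\alpha)$ has type $\alpha$ for all $\alpha$.

\begin{theorem}\label{equations}
The morphism $\varphi$ identifies $H_X$ with the closed subscheme
$$
Y=\{(\psi_c)\in\Pi~\vert~(\psi_{\sigma(\alpha)})_{\alpha\in\Delta}\in\oG
\text{ for every section }\sigma\}.
$$
\end{theorem}

We first show that $\varphi$ maps $H$ into $Y$. Put $V_\alpha=H^0(G/B,\cO(D_\alpha))$, and define
$V_\alpha^-$ by symmetry. A point of $\mP_\alpha$ is given by an equation
$\psi_\alpha\in V_\alpha\otimes V_\alpha^-$.

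Let $J=\{\alpha,\beta\}$ consist of two adjacent simple roots. Then $P_J/B$ is the variety of
flags $(p,l)$ in the projective plane $P_J/P_\beta$. The restriction to $P_J/B$ of an element of
$V_\alpha$ is a linear form in $p$, and that of an element of $V_\beta$ is a linear form in $l$.
These forms lie in dual three-dimensional spaces. Pairing them gives a bilinear form
$\kappa_{\alpha\beta}$ on $V_\alpha\times V_\beta$, well defined up to a scalar. By the
\emph{Pl\"ucker relations} between $\psi_\alpha$ and $\psi_\beta$, we mean the equation
\begin{equation}\label{plucker}
\kappa_{\alpha\beta}(\psi_\alpha(\cdot,1),\psi_\beta(\cdot,1))=0,
\end{equation}
the equation obtained from it by symmetry, and all their $G\times G$-translates.

\begin{lemma}\label{relations}
If $c$ and $c'$ are adjacent in $\Gamma$, then $\varphi_c$ and $\varphi_{c'}$ satisfy the
Pl\"ucker relations.
\end{lemma}

\begin{proof}
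By symmetry, equivariance and Lemma \ref{borel}, it suffices to check (\ref{plucker}) for a
deformation $Z$, say over $A$. Write $c=c_\alpha(w)$, $c'=c_\beta(w)$ and $J=\{\alpha,\beta\}$.
The orbit $W_Jw$ has three or six elements, and in both cases all steps of a given type within it
are equivalent. Let $w_3$ be its largest element. Exchanging $\alpha$ and $\beta$ if necessary, we
may assume that $(w_3,\beta)<0$. Put $w_2=s_\beta w_3$ and $w_1=s_\alpha w_2$. Then $(w_1,w_2)$ is
a step of class $c$, and $(w_2,w_3)$ is a step of class $c'$.

The orbit $O=P_Je_{w_3}$ is open in $X_{w_3}$. The stabilizer of $e_{w_3}$ in $P_J$ fixes the point
$s_\beta s_\alpha P_\beta$ of the plane $P_J/P_\beta$. This gives an equivariant fibration
$\rho:O\to P_J/P_\beta$, with irreducible fibers. Comparing dimensions, we see that $X_{w_1}\cap O$
and $X_{w_2}\cap O$ are the preimages of the $B$-invariant point and line. So, if $g\in P_J/B$ is
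the flag $(p,l)$, then
$$
gX_{w_1}\cap O=\rho^{-1}(p),\qquad gX_{w_2}\cap O=\rho^{-1}(l).
$$
The restrictions of $\varphi_c(Z)$ and $\varphi_{c'}(Z)$ to $P_J/B\times\{1\}$ have the form
$\{p\in\mathsf l\}$ and $\{l\ni\mathsf p\}$, for a line $\mathsf l$ and a point $\mathsf p$ over
$A$. We have to show that $\mathsf p\in\mathsf l$.

Consider an Artinian point $(p,l)$ of $P_J/B$ centered at $s_\beta$, such that
$\rho(x_{w_3})\in l$. Then $(x_{w_3},y_{w_3})$ lies in $Z\cap(gX_{w_2}\times X^-_{w_3})$, so
$\mathsf p\in l$ by Proposition \ref{divisors} (i). It follows that $\mathsf p=\rho(x_{w_3})$.

Next, let $(x,y)$ be an Artinian point of $Z_{w_2w_3}$ centered at $(e_{w_2},e_{w_2})$. Complete
$\rho(x)$ to a flag $g$ centered at $s_\alpha$. Then $(x,y)$ lies in
$Z\cap(gX_{w_1}\times X_{w_2}^-)$, so $\rho(x)\in\mathsf l$. Thus, the pull-back to $Z_{w_2w_3}$
of the equation of $\mathsf l$, under $(x,y)\mapsto\rho(x)$, vanishes near $(e_{w_2},e_{w_2})$. It
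is zero by Lemma \ref{slices} (iii). Evaluating at $(x_{w_3},y_{w_3})$ gives
$\mathsf p\in\mathsf l$.
\end{proof}

\begin{lemma}\label{ideal}
The Pl\"ucker relations, for all pairs of adjacent simple roots, define $\oG$ as a subscheme of
$\prod_\alpha\mP_\alpha$.
\end{lemma}

\begin{proof}
If $\alpha$, $\beta$ are adjacent and $(w,v)$ is a step of type $\alpha$, then $\beta$ lies in
$K(w)$ or in $K(v)$. So Lemma \ref{relations} shows that $\oG$ satisfies the relations. By Lemma
\ref{borel}, it suffices to prove that the tangent space at $(o_\alpha)$ of the subscheme that they
define has dimension at most $\dim G$.

View $V_\alpha$ as the space of rational functions with at most a simple pole along $D_\alpha$. Its
weights are sums $\gamma$ of positive roots such that $\omega_\alpha-\gamma$ is a weight of the Weyl
module of highest weight $\omega_\alpha$. The tangent space of $\prod_\alpha\mP(V_\alpha)$ at
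$(D_\alpha)$ is $F=\bigoplus_\alpha V_\alpha/k$. Let $F_0\subseteq F$ be the image of $\fg$. We have:
\begin{equation}\label{support}
\text{for $\gamma\in\Phi^+$, the image of $E_\gamma$ in $V_\alpha/k$ is non-zero if and only if
$\alpha\in{\rm supp}(\gamma)$.}
\end{equation}
Indeed, the kernel of $\fg\to V_\alpha/k$ is a Lie subalgebra that contains
${\rm Lie}(P^-_{\Delta\setminus\{\alpha\}})$ but not $E_\alpha$. If $\alpha\in{\rm supp}(\gamma)$, one
passes from $\gamma$ to $\alpha$ through positive roots by subtracting simple roots, and the structure
constants involved are non-zero since $G$ is simply laced.

Let $F_1$ be the largest $B^-$-submodule of $F$ on which all the forms
$\kappa_{\alpha\beta}(f_\alpha,1)+\kappa_{\alpha\beta}(1,f_\beta)$ vanish. It contains $F_0$; we claim
that $F_1=F_0$. Otherwise, choose $f\in F_1\setminus F_0$ of some weight $\gamma$, and $U^-$-fixed modulo
$F_0$. Choose $\alpha\in\Delta$ with $\langle\gamma,\alpha^\vee\rangle>0$. The group $P_\alpha^-$ acts on
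$\bigoplus_{\beta\neq\alpha}V_\beta/k$ and preserves the image of $\fg$. As in Lemma \ref{rigid} (ii),
$f$ maps to zero in the quotient. So we may assume that $f\in V_\alpha/k$, and we lift it to a weight
vector of $V_\alpha$.

By (\ref{support}), $F_0\cap(V_\alpha/k)$ is the line of weight $\alpha$. Since $f$ is not constant, it
is moved by some $U_{-\beta}$ with $\beta\in\Delta$. Hence $\gamma-r\beta\in\{0,\alpha\}$ for some
$r\geq1$. The only such weights of $V_\alpha$ are $\alpha$, and $\alpha+\beta$ for $\beta$ adjacent to
$\alpha$; they have multiplicity one. In the first case, $f\in F_0$. In the second case, $f$ restricts
on $P_J/B$ to the coordinate of weight $\alpha+\beta$, so that $\kappa_{\alpha\beta}(f,1)\neq0$. Both
are contradictions, and the claim is proved.

Now let $(f_\alpha)$, with $f_\alpha\in V_\alpha\otimes V_\alpha^-$, represent a tangent vector at
$(o_\alpha)$ that satisfies the relations. For every $h\in U$, the tuple $(f_\alpha(\cdot,h))$ lies in
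$F_1=F_0$. So it is the image of $\sum_{\gamma\in\Phi^+}a_\gamma(h)E_\gamma$, for unique functions
$a_\gamma$. By (\ref{support}), $a_\gamma\in V_\alpha^-$ for all $\alpha\in{\rm supp}(\gamma)$. If
$\gamma$ is not simple, then $a_\gamma$ has no pole, and is constant. Hence the image of $f_\alpha$ in
$(V_\alpha/k)\otimes(V_\alpha^-/k)$ lies in $E_\alpha\otimes(V_\alpha^-/k)$. By symmetry, it lies in the
line spanned by $E_\alpha\otimes E_{-\alpha}$. If all these images vanish, then the tangent vector lies in
the direct sum of $F_0$ and its symmetric analogue. This gives the bound $|\Delta|+2|\Phi^+|$.
\end{proof}

Lemmas \ref{relations} and \ref{ideal} show that $\varphi$ maps $H$ into $Y$. For the converse, we shall
glue deformations that come from different sections.

\begin{lemma}\label{sections}
If $w\lessdot v$, there is a section $\sigma$ such that $\sigma(\alpha)=c_\alpha(w)$ for all
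$\alpha\in K(w)$, and $\sigma(\alpha)=c_\alpha(v)$ for all $\alpha\in K(v)$.
\end{lemma}

\begin{proof}
Write $v=s_\gamma w$ with $\gamma\in\Phi^+$. Let $\alpha\in\Delta$, and put $a=(w,\alpha)$ and
$a'=(v,\alpha)$. Then $a'=a-(w,\gamma)\langle\gamma,\alpha^\vee\rangle$, with $(w,\gamma)>0$. We claim:

(a) if $\alpha$ lies in both $K(w)$ and $K(v)$, then $c_\alpha(w)=c_\alpha(v)$;

(b) if it lies in exactly one of them, then $\langle\gamma,\alpha^\vee\rangle=-1$;

(c) if it lies in neither, then $\langle\gamma,\alpha^\vee\rangle=0$.

\noindent
Assertion (c) is clear. If $a$ and $a'$ are non-zero of the same sign, the two steps are parallel. If
$a>0\geq a'$, then $X_v\supseteq P_\alpha X_w$, so $(w,v)$ is itself a step of type $\alpha$. By symmetry,
the same holds if $a\geq0>a'$. There remains the case where $a\leq0\leq a'$ and $a<a'$. Then
$\langle\gamma,\alpha^\vee\rangle=-1$, which proves (b). If moreover $a<0<a'$, put $u=s_\gamma s_\alpha w$.
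One computes
$$
(s_\alpha w,\gamma)=a',\qquad(u,\alpha+\gamma)=-a,\qquad s_{\alpha+\gamma}u=v,\qquad(u,\alpha)=a'-a.
$$
So $s_\alpha w<u<v$, and these are coverings since the lengths of $s_\alpha w$ and $v$ differ by $2$. All
three elements pair positively with $\alpha$, and (a) follows.

By (a), $\sigma$ is well defined on $K=K(w)\cup K(v)$. Consider two distinct elements of $K$ that are joined
by a path in $\Delta$ with no interior vertex in $K$. At least one of them lies in $K(w)\cap K(v)$. Otherwise,
by (b) and (c), the sum of the vertices of the path would be a positive root pairing to $-2$ with $\gamma$,
which is impossible. In particular, two adjacent elements of $K$ lie both in $K(w)$ or both in $K(v)$, so
$\sigma$ preserves adjacency on $K$.

Let $Q$ be a connected component of $\Delta\setminus K$. Its neighbors in $K$ form a non-empty set, by
faithfulness. By the preceding paragraph, they all lie in $K(w)$ or all in $K(v)$; say in $K(w)$. Choose one
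such neighbor $\alpha$. For $\delta\in Q$, let $\alpha=\delta_0,\ldots,\delta_j=\delta$ be the path from
$\alpha$ to $\delta$, and put $w_i=s_{\delta_{i-1}}\cdots s_{\delta_0}w$. Then
$(w_i,\delta_i)=(w,\alpha)\neq0$ for all $i\leq j$. Define $\sigma(\delta)=c_\delta(w_j)$.

The elements $w_{j-1}$ and $w_j$ are the ends of a step of type $\delta_{j-1}$. So
$\sigma(\delta_{j-1})=c_{\delta_{j-1}}(w_j)$ is adjacent to $\sigma(\delta)$. If $\beta\in K$ is adjacent to
$\delta$ and differs from $\alpha$, then it is orthogonal to $\delta_0,\ldots,\delta_{j-1}$, because the
Dynkin diagram has no cycle. By (a), $\sigma(\beta)=c_\beta(w)=c_\beta(w_j)$, and this is adjacent to
$\sigma(\delta)$ too. Doing this for every $Q$, we obtain a section.
\end{proof}

\begin{lemma}\label{local}
Let $Z$ and $Z'$ be deformations that lie in $\oG$. If $\varphi_\alpha(Z)=\varphi_\alpha(Z')$ for all
$\alpha\in K(w)$, then $Z$ and $Z'$ coincide along $\Omega_w$.
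\end{lemma}

\begin{proof}
Put $J=\Delta\setminus K(w)$, so that $U\cap L_J$ fixes $e_w$. By (\ref{support}), the orbit of
$(D_\alpha)_{\alpha\in K(w)}$ is a closed subvariety of $\prod_{\alpha\in K(w)}\mP(V_\alpha)$, isomorphic to
$G/P_J^-$. On a neighborhood of $Z_0$ in $\oG$, we have the morphism $x_w$ of Lemma \ref{slices}, and the
morphism $\Psi$ given by restricting the divisors $\varphi_\alpha$, $\alpha\in K(w)$, to $G/B\times\{1\}$.

At a point $(ut,u^-)\cdot\diag(X)$, where $(u,t,u^-)\in U\times T\times U^-$, we have $x_w=ue_w$ and
$\Psi=(uD_\alpha)$. These points are dense in the variety $\oG$. So, near $Z_0$, the morphism $\Psi$ takes
values in the open cell $U/(U\cap L_J)$ of $G/P_J^-$, and $x_w$ is its composition with
$U/(U\cap L_J)\to C_w$. Hence $Z$ and $Z'$ have the same point $x_w$. By symmetry, they have the same point
$y_w$.

The action maps $U^-\times C_w\to X$ and $U\times C_w^-\to X$ are smooth. So every Artinian point $p$ of $Z$
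centered in $\Omega_w$ lies in $aC_w\times bC_w^-$, for some Artinian point $(a,b)$ of $U^-\times U$. Then
$(a,b)^{-1}p$ is the point $(x_w,y_w)$ of $(a,b)^{-1}Z$. The preceding argument applies to this translate and
to $(a,b)^{-1}Z'$, and shows that $p\in Z'$. We conclude by exchanging $Z$ and $Z'$.
\end{proof}

The last ingredient is a well-known property of subschemes satisfying Serre's condition $S_2$; we include
its proof.

\begin{lemma}\label{extend}
Let $\Sigma\subset Z_0$ be closed of codimension at least $2$. Every flat embedded deformation $Z^\circ$ of
$Z_0\setminus\Sigma$ over a finite-dimensional local algebra $A$ extends to a deformation of $Z_0$.
\end{lemma}

\begin{proof}
Let $j$ be the inclusion of $(X\times X)\setminus\Sigma$. For a finite $A$-module $E$, put
$\cF(E)=j_*(\cO_{Z^\circ}\otimes_AE)$. This functor is left exact, and $\cF(k)=\cO_{Z_0}$ because $Z_0$ is
Cohen-Macaulay. By induction on the length of $E$, the map $\cO_{X\times X}\otimes_kE\to\cF(E)$ is surjective.
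Hence $\cF$ is exact, and $\cF(E)=\cF(A)\otimes_AE$. So $\cF(A)$ is a flat quotient of
$\cO_{X\times X}\otimes_kA$, with special fiber $\cO_{Z_0}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{equations}]
We know that $\varphi$ is a closed immersion of $H$ into $Y$. By Lemma \ref{borel}, it suffices to lift every
Artinian point $(\psi_c)$ of $Y$ centered at $o$. Each section $\sigma$ yields a deformation $Z_\sigma$ in
$\oG$, such that $\varphi_\alpha(Z_\sigma)=\psi_{\sigma(\alpha)}$ for all $\alpha$.

The scheme $Z_0$ is the disjoint union of the $C_v^-\times C_w$ with $w\leq v$. For $w\lessdot v$, the set
$$
\Omega_{wv}=\Omega_w\cup\Omega_v\cup(C_v^-\times C_w)
$$
is open in $Z_0$. These sets cover $Z_0$ outside codimension $2$, and two distinct ones meet, if at all, in
some $\Omega_u$. On $\Omega_{wv}$, take the restriction of $Z_\sigma$, for a section $\sigma$ given by Lemma
\ref{sections}. By Lemma \ref{local}, these deformations agree on the overlaps. So they glue, and by Lemma
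\ref{extend} they extend to a deformation $Z$.

Let $\eps=(w,v)$ be a step of type $\alpha$ and class $c$. The section $\sigma$ chosen for $\Omega_{wv}$
satisfies $\sigma(\alpha)=c$, and $Z$ agrees with $Z_\sigma$ on $\Omega_w\cup\Omega_v$. By Proposition
\ref{divisors}, $\varphi_c(Z)=\varphi_\alpha(Z_\sigma)=\psi_c$.
\end{proof}

\medskip

\noindent
{\sl Example 1.} Let $X$ be the Grassmannian of $r$-planes in $k^n$. The set $W^I$ consists of the Young
diagrams in an $r\times(n-r)$ rectangle, and a step adds one box. Two steps are equivalent if and only if they
add the same box. So $\Gamma$ is the set of boxes, two of them being adjacent if they share a side. The type of
a box is given by its diagonal, and the sections are the ribbons that meet each of the $n-1$ diagonals once.
Thus, $H_X$ is the scheme of arrays that assign a point of $\mP\,\End(\Lambda^ik^n)$ to every box on the $i$-th
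diagonal, in such a way that every such ribbon carries a complete collineation. For $r=1$, there is only one
ribbon.

For $r=2$ and $n=4$, we obtain the pairs of complete collineations $(\psi_1,\psi_2,\psi_3)$ and
$(\psi_1,\psi_2',\psi_3)$. Here $\psi_2=\psi_2'$ unless $\psi_1$ and $\psi_3$ both have rank one. Such pairs
$(\psi_1,\psi_3)$ depend on $10$ parameters, and then each of $\psi_2$, $\psi'_2$ ranges over a $\mP^3$. So $H_X$
has two irreducible components: $\oG$, of dimension $15$, and another of dimension $16$.

\medskip

\noindent
{\sl Example 2.} Let $X$ be a smooth quadric of dimension $2n-2$, where $n\geq3$. Then $\Gamma$ consists of two
copies of the diagram $D_n$, glued along the two spin nodes $\alpha_{n-1}$ and $\alpha_n$. There are two sections,
and
$$
H_X\cong\oG\times_{\mP_{\alpha_{n-1}}\times\mP_{\alpha_n}}\oG.
$$

\medskip

\noindent
{\sl Remark.} Theorem \ref{equations} does not extend as it stands to groups that are not simply laced. Let $X$ be
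the three-dimensional quadric, with $\Delta\setminus I=\{\alpha\}$. The divisor $X^-_{s_\alpha}$ is a quadric cone
containing the opposite Schubert line. In the component $X^-_{s_\alpha}\times X_{s_\alpha}$ of $Z_0$, move this cone
in a pencil of hyperplane sections containing that line, with smooth general member. The resulting family is flat,
by the argument used for $Z_p$ in the proof of Theorem \ref{main}. For $\eps=(1,s_\alpha)$ and a general member $Z$
of the family, $\varphi_\eps(Z)$ restricts on $G/B\times\{1\}$ to the pull-back of a smooth hyperplane section. This
is not a translate of $D_\alpha$, so $\varphi_\eps(Z)$ does not lie in $\varphi_\alpha(\oG)$.

\begin{thebibliography}{100}

\bibitem{B1} M.~Brion: Group completions via Hilbert schemes,
{\sl J. Algebraic Geom.} {\bf 12} (2003), 605-626; arXiv:math/0010215.

\bibitem{B2} M.~Brion: Multiplicity-free subvarieties of flag varieties,
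{\sl Contemp. Math.} {\bf 331} (2003), 13-23.

\bibitem{BK} M.~Brion and S.~Kumar: Frobenius splitting methods in geometry and
representation theory, Progr. Math. {\bf 231}, Birkh\"auser 2005.

\bibitem{CS} D.~Cartwright and B.~Sturmfels: The Hilbert scheme of the diagonal in a
product of projective spaces, {\sl Int. Math. Res. Not.} (2010), 1741-1771.

\bibitem{C} D.~Chanfi: Wonderful compactifications of Bruhat-Tits buildings in the
non-split case, arXiv:2011.00349.

\bibitem{DP} C.~De Concini and C.~Procesi: Complete symmetric varieties. In: Invariant
Theory, 1-44, Lecture Notes in Math. {\bf 996}, Springer-Verlag 1983.

\bibitem{De} M.~Demazure: Automorphismes et d\'eformations des vari\'et\'es de Borel,
{\sl Invent. Math.} {\bf 39} (1977), 179-186.

\bibitem{FZ} S.~Fomin and A.~Zelevinsky: Double Bruhat cells and total positivity,
{\sl J. Amer. Math. Soc.} {\bf 12} (1999), 335-380.

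\bibitem{KM} F.~Knudsen and D.~Mumford: The projectivity of the moduli space of stable
curves I: preliminaries on ``det'' and ``Div'', {\sl Math. Scand.} {\bf 39} (1976), 19-55.

\bibitem{Ko} J.~Koll\'ar: Rational curves on algebraic varieties, Ergeb. Math. {\bf 32},
Springer-Verlag 1996.

\bibitem{L} S.~Li: An equivariant compactification for adjoint reductive group schemes,
arXiv:2308.01715.

\bibitem{MT} J.~Martens and M.~Thaddeus: Compactifications of reductive groups as moduli
stacks of bundles, {\sl Compos. Math.} {\bf 152} (2016), 62-98.

\bibitem{Sp} T.~A.~Springer: Linear algebraic groups, Progr. Math. {\bf 9},
Birkh\"auser 1998.

\bibitem{St} E.~Strickland: A vanishing theorem for group compactifications,
{\sl Math. Ann.} {\bf 277} (1987), 165-171.

\bibitem{T} M.~Thaddeus: Complete collineations revisited, {\sl Math. Ann.} {\bf 315}
(1999), 469-495.

\end{thebibliography}
\end{document}
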